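# How many variables of a Schur generating function determine the limit shape?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zografos proved a law of large numbers for the $q$-deformed Perelomov–Popov measures, assuming asymptotics for every Taylor coefficient of the logarithm of the Schur generating function. We strengthen this theorem in three ways. First, we replace its hypothesis by a much smaller set of conditions, which is necessary and sufficient. Second, we show that its hypothesis in only $n$ variables forces convergence of the first $2n-1$ moments, and that $2n-1$ is optimal. Third, we show that a one-sided bound in two variables gives the full law of large numbers, almost surely and with exponential concentration. The last result is non-asymptotic and has a converse.

## 1. Setting and previous results

For each $N$, let $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$ be a random signature. Put
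$$x_i=\frac{\lambda_i+N-i}{N},\qquad \|\lambda\|=1+\frac{\max_i|\lambda_i|}{N}.$$
For $q\in[-1,1]$, the $q$-deformed Perelomov–Popov measure is the probability measure on $\{x_1,\dots,x_N\}$ with moments
$$m_k^{(q)}=\frac1N\sum_i x_i^k\prod_{j\ne i}\frac{x_i-x_j-q/N}{x_i-x_j}.$$
We write $m_k=m_k^{(0)}$. In exponential coordinates, the Schur generating function restricted to $n$ variables is
$$S_N(z_1,\dots,z_n)=\mathbb E\,\chi_\lambda(z_1,\dots,z_n),\qquad \chi_\lambda(z)=\frac{s_\lambda(e^{z_1},\dots,e^{z_n},1^{N-n})}{s_\lambda(1^N)}.$$

Given $\lambda$, let $(X_1,\dots,X_N)$ be a weight of the corresponding representation of $U(N)$, chosen with probability proportional to its multiplicity. The $X_j$ are exchangeable, $|X_j|\le N\|\lambda\|$, and $\chi_\lambda(z)=\mathbb E[e^{\sum z_jX_j}\mid\lambda]$. So the Taylor coefficients of $\log S_N$ of degree at most $d$ are defined, as cumulants, whenever $\mathbb E\|\lambda\|^d<\infty$.

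For a formal series $\psi(z)=\Psi(e^z)=\sum_{k\ge1}b_kz^k/k$, define
$$\mu_k^{(q)}=\mu_k^{(q)}[b]=\sum_{j=0}^k\binom kj\frac1{(j+1)!}\,\frac{d^j}{du^j}\Big(u^{k-q}\Psi'(u)^{k-j}\Big)\Big|_{u=1}.\tag{1}$$
Consider the hypothesis
$$N^{-1}\log S_N(z_1,\dots,z_n)\longrightarrow\psi(z_1)+\dots+\psi(z_n)\quad\text{coefficientwise.}\tag{$T_n$}$$

The main theorem of Zografos [Z, Theorem 1] states that if $(T_n)$ holds **for every $n$** and $\psi$ converges near $0$, then $m_k^{(q)}\to\mu_k^{(q)}$ in probability. It also states that $(1-q\sum_{k\ge0}\mu_k^{(q)}v^{k+1})^{1/q}$ does not depend on $q$. In the body of [Z], convergence in $(T_n)$ is assumed to be uniform on a complex neighbourhood of $0$.

The strongest related results known to me are the following.

- Bufetov and Gorin [BG1, BG2] treated $q=0,1$. In [BG3] they showed that the law of large numbers *together with* a central limit theorem is equivalent to a strengthening of all the $(T_n)$.
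- Huang [H] extended this theory, including inverse theorems, to Jack generating functions. His law of large numbers allows a formal $\psi$ and gives convergence of all joint moments.
- Bufetov, Petrov and Zografos [BPZ] removed additivity, for $q=0$. They assume that, for every $n$, $S_N^{1/N}$ converges uniformly near $0$ to an analytic function.
- Necessary and sufficient conditions are known for Jack generating functions at high temperature [CD] and for Bessel generating functions [Y, CX].

These criteria constrain the whole Taylor expansion, in arbitrarily many variables.

## 2. Results

Let $\zeta=e^{2\pi\mathrm i/n}$, and define real numbers $f_{n,\ell}=f_{n,\ell}(N)$ by
$$\log S_N(z,\zeta z,\dots,\zeta^{n-1}z)=\sum_{\ell\ge1}f_{n,\ell}\,\frac{z^{n\ell}}{\ell}.$$
Roots of unity were used in [BPZ] to express the limiting moments.

**Theorem A (a necessary and sufficient condition).** *Suppose that $\|\lambda\|$ has finite moments for each $N$, and let $b$ be a real sequence. The following are equivalent.*

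1. *For all $n,\ell\ge1$,*
$$\frac{f_{n,1}}N\to b_n,\qquad \limsup_{N\to\infty}\frac{f_{n,2}}{N^2}\le0,\qquad |f_{1,\ell}|+|f_{2,\ell}|=O(N^\ell).$$
2. *For all $k$, $\sup_{|q|\le1}|m_k^{(q)}-\mu_k^{(q)}|\to0$ in every $L^p$, $p<\infty$.*
3. *For some $q\in[-1,1]$ and all $k$, $m_k^{(q)}\to\mu_k^{(q)}$ in every $L^p$, $p<\infty$.*

Thus only two Taylor coefficients are examined for each $n\ge3$. Under the hypotheses of [Z] or [BPZ], every $f_{n,\ell}/N$ converges. Their standing assumption that $S_N$ converges near $0$ gives finite moments, by Lemma 4 below. So Theorem A contains both laws of large numbers.

**Theorem B ($n$ variables control exactly $2n-1$ moments).** *Fix $n\ge1$. Suppose that $\mathbb E\|\lambda\|^{4n}<\infty$ for each $N$, and that $(T_n)$ holds for this one $n$ and for coefficients of degree at most $4n$. Then:*

*(a) For $k\le2n-1$, $\sup_{|q|\le1}|m_k^{(q)}-\mu_k^{(q)}|\to0$ in $L^2$.*

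*(b) For every $q\in[-1,1]$,*
$$\mathbb E\,m_{2n}^{(q)}+N\operatorname{Var}(m_n)\longrightarrow\mu_{2n}^{(q)}.$$

*(c) Part (a) is optimal. For each $n$ there are random signatures satisfying $(T_n)$ in all degrees, with $\psi$ analytic, for which $m_{2n}^{(q)}\to\mu_{2n}^{(q)}-2n$ in probability.*

By (c), Taylor coefficients in a bounded number of variables never suffice for the full theorem. An upper bound on the *values* of $S_N$ in two variables does suffice. For $\psi$ holomorphic near $\{|z|\le r\}$ with $\psi(0)=0$, put
$$\mathcal E_N(r)=\sup_{|z|\le r}S_N(z,\bar z)\,e^{-2N\operatorname{Re}\psi(z)},\qquad d_r^{(q)}=\min\Big(1,\ \sup_{k\ge1}r^k\big|m_k^{(q)}-\mu_k^{(q)}\big|\Big).$$
We set $\mathcal E_N(r)=\infty$ if $S_N(r,r)+S_N(-r,-r)=\infty$. Otherwise $S_N(z,\bar z)$ converges absolutely on the disc, and it is real by symmetry. In all cases $\mathcal E_N(r)\ge1$.

**Theorem C (two variables suffice).** *There is an absolute constant $c\in(0,1)$ with the following property. Let $N\ge3$ and $0<r\le1$, and suppose $|\psi|\le1$ on $\{|z|\le r\}$.*

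*(a) For every random signature,*
$$\mathbb E\exp\Big(N\sup_{|q|\le1}d_{cr}^{(q)}\Big)\le40\,\mathcal E_N(r).$$
*If $\mathcal E_N(r)\le e^N$, then also $\mathbb Ee^{crN\|\lambda\|}\le e^N$.*

*(b) Conversely, if $\mathbb Ee^{rN\|\lambda\|}\le e^N$, then for each $q\in[-1,1]$,*
$$\mathcal E_N(cr)\le6\,\mathbb E\exp\big(Nd_r^{(q)}\big).$$

**Corollary D.** *Let $\psi$ be holomorphic near $0$, with $\psi(0)=0$. The bound*
$$S_N(z,\bar z)\le\exp\big(2N\operatorname{Re}\psi(z)+o(N)\big)\quad\text{uniformly near }z=0\tag{2}$$
*holds if and only if, for some $r>0$ and some (equivalently, every) $q$, we have $\mathbb E\exp(Nd_r^{(q)})=e^{o(N)}$ and $\mathbb Ee^{rN\|\lambda\|}\le e^N$ for large $N$.*

*In that case there is $\gamma>0$ such that, for all $k\ge1$ and $0<\varepsilon\le1$,*
$$\mathbb P\Big(\sup_{|q|\le1}|m_k^{(q)}-\mu_k^{(q)}|\ge\varepsilon\Big)\le e^{-\gamma^k\varepsilon N+o(N)}.$$
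*Under any coupling of the different $N$, the Perelomov–Popov measures converge almost surely, in moments and weakly, to compactly supported probability measures with moments (1).*

Condition (2) follows from the case $n=2$ alone of the uniform hypothesis in [BG1, Z]. Section 7 shows that one variable does not suffice, that real arguments do not suffice, and that the speed $N$ is optimal.

The proofs use positivity rather than differential operators. The external tools are Weyl's formulas, the Harish-Chandra integral [HC], and basic facts about free cumulants [NS].

## 3. Preliminaries

In Sections 3–5, constants $C$ and $O(\cdot)$ may depend on fixed indices, but not on $N$ or $\lambda$.

Let $\kappa_k$ be the free cumulants associated with the moments $m_k$. Put $I_x(z)=\sum_k\kappa_kz^k/k$, so that $I_x'$ is the $R$-transform. Define
$$H_\lambda(z)=I_x(z)-\log\frac{e^z-1}{z}=\sum_{k\ge1}\eta_k\frac{z^k}k.$$
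For example, $\eta_1=m_1-\frac12$ and $\eta_2=m_2-m_1^2-\frac1{12}$.

Let $M_d=N^{-1}\sum_i\max(1,|x_i|)^d$. Hölder's inequality and monotonicity of $\ell^p$ norms give, for $1\le a<d$,
$$1\le M_a\le M_d^{a/d},\qquad M_aM_{d-a}\le M_1M_{d-1}\le M_d,\qquad M_d\le N^{d/a-1}M_a^{d/a}.\tag{3}$$
The difference $\eta_d-m_d$ is a constant plus a linear combination of products of at least two moments, of total degree $d$. Hence
$$|\eta_d-m_d|\le CM_1M_{d-1},\qquad|\eta_d|\le CM_d.\tag{4}$$

### 3.1. Uniform asymptotics of characters

The next lemma is a uniform version of asymptotics due to Collins [C], Guionnet–Maïda [GM] and Gorin–Panova [GP]. We prove the form we need.

**Lemma 1.** *The function $H_\lambda$ is holomorphic for $|z|<1/(30\|\lambda\|)$. Fix $n$, and let $N\ge n$.*

*(a) There is $c_n\in(0,1/80]$ such that, for $\max_j|z_j|\le c_n/\|\lambda\|$,*
$$\big|\chi_\lambda(z_1,\dots,z_n)\,e^{-N\sum_jH_\lambda(z_j)}-1\big|\le\tfrac12.$$

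*(b) If $N\ge d$, each Taylor coefficient of degree $d$ of $\log\chi_\lambda-N\sum_jH_\lambda(z_j)$ has modulus at most $C_{n,d}M_d$.*

**Proof.** Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $x,z\in\mathbb C^N$, the Harish-Chandra formula is
$$B_x(z):=\int_{U(N)}e^{N\sum_{i,j}z_j|U_{ji}|^2x_i}\,dU=\Big(\prod_{j<N}j!\Big)\frac{\det(e^{Nz_jx_i})}{\Delta(Nz)\Delta(x)}.\tag{5}$$
Weyl's character and dimension formulas give $\chi_\lambda(z)=B_x(z)\Delta(z)/\Delta(e^z)$. From now on, only $z=(z_1,\dots,z_n)$ is nonzero. With $A_x(z)=B_x(z)e^{-N\sum_jI_x(z_j)}$, we obtain
$$\chi_\lambda(z)e^{-N\sum_jH_\lambda(z_j)}=A_x(z)\cdot\frac{\Delta(z_1,\dots,z_n)}{\Delta(e^{z_1},\dots,e^{z_n})}\prod_{j\le n}\Big(\frac{e^{z_j}-1}{z_j}\Big)^n.\tag{6}$$
The factor multiplying $A_x$ depends only on $n$, is holomorphic near $0$, and equals $1$ at $0$. We bound $A_x$ for all complex $x$ with $\max|x_i|\le1$.

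*A determinant formula.* Let $\Pi(w)=\prod_i(w-x_i)$. For entire functions $\varphi_j$ and a large contour,
$$\frac{\det(\varphi_j(x_i))}{\Delta(x)}=\det\Big(\oint\frac{w^{i-1}\varphi_j(w)}{\Pi(w)}\frac{dw}{2\pi\mathrm i}\Big)_{i,j\le N}.$$
Indeed, by residues the right side is $\det(\varphi_j(x_i))$ times a factor independent of the $\varphi_j$. For $\varphi_j=w^{N-j}$ its matrix is lower unitriangular, which identifies the factor.

Letting $z_{n+1},\dots,z_N\to0$ in (5) replaces the columns $j>n$ by $x_i^{N-j}/(N-j)!$. Therefore
$$B_x(z)=\frac{\prod_{j\le n}(N-j)!}{\Delta(Nz_1,\dots,Nz_n)\prod_{j\le n}(Nz_j)^{N-n}}\det\Big(\oint\frac{w^{i-1}e^{Nz_jw}}{\Pi(w)}\frac{dw}{2\pi\mathrm i}\Big)_{i,j\le n}.\tag{7}$$

*One entry.* Let $z$ be a scalar with $0<|z|<1/30$. Since $|m_k|\le1$, Rouché's theorem gives a unique solution $v$ of $v+\sum_{k\ge1}m_kv^{k+1}=z$ in $|v|<1/20$. It is holomorphic in $z$ and satisfies $|v-z|\le|v|/19$. Thus $I_x$ is holomorphic for $|z|<1/30$, and
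$$w_0:=1/v=1/z+I_x'(z),\qquad 20\le|w_0|\le2/|z|.$$

Write $e^{Nzw}/\Pi(w)=\phi(w)^N$, where $\phi(w)=w^{-1}\exp(zw+\sum_{k\ge1}m_kw^{-k}/k)$. We have $\phi'(w_0)=0$, so $\frac d{dz}\log\phi(w_0)=w_0$. Also $\phi(w_0)/z\to e$ as $z\to0$. Hence $\phi(w_0)=ze^{1+I_x(z)}$.

Using $zw_0=1+\sum_{k\ge1}m_kw_0^{-k}$, we find
$$\log\frac{\phi(w_0e^{\mathrm i\theta})}{\phi(w_0)}=e^{\mathrm i\theta}-1-\mathrm i\theta+\sum_{k\ge1}\frac{m_k}{w_0^k}\Big(e^{\mathrm i\theta}-1+\frac{e^{-\mathrm ik\theta}-1}k\Big).$$
The bracket has modulus at most $(k+1)\theta^2/2$. For $|\theta|\le\pi$, the real part is therefore at most
$$-\frac{2\theta^2}{\pi^2}+\frac{\theta^2}2\sum_{k\ge1}\frac{k+1}{20^k}\le-\frac{\theta^2}{10}.$$

*The bound on $A_x$.* Take $|z_j|=j/(40n)$. Integrating over the circles just described bounds each entry in column $j$ of (7) by $C_nN^{-1/2}|z_je^{1+I_x(z_j)}|^N$. On this torus $|\Delta(z)|$ is bounded below. Stirling's formula gives $(N-j)!\le C_nN^{N-j+1/2}e^{-N}$. All powers of $N$ in (7) cancel, so $|A_x|\le C_n$ on the torus.

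The maximum principle extends this bound to the enclosed polydisc. Since $A_x(0)=1$, the Schwarz lemma gives
$$|A_x(z)-1|\le C_n'\max_j|z_j|\qquad\text{for }\max_j|z_j|\le1/(40n).$$
Since $I_{\Lambda x}(z)=I_x(\Lambda z)$ and $A_{\Lambda x}(z)=A_x(\Lambda z)$, the holomorphy claim and (a) follow from (6).

*Proof of (b).* A coefficient of degree $d$ of $\log A_x$ is a homogeneous symmetric polynomial of degree $d$ in $x$. Write it as $\sum_{\nu\vdash d}c_\nu(N)\prod_im_{\nu_i}$. By Cauchy's estimate it is bounded on the unit polydisc, uniformly in $N$.

Let $x$ consist of $\lfloor N/d\rfloor$ copies of each of $y_1,\dots,y_d$, followed by zeros. Then $m_k=\alpha\sum_jy_j^k$, with $1/(2d)\le\alpha\le1$. Products of power sums indexed by $\nu\vdash d$ are linearly independent in $d$ variables. Hence the $c_\nu(N)$ are bounded uniformly in $N$. Now use (3) and (6). ∎

### 3.2. From $\eta$ to the Perelomov–Popov moments

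Give the variable $a_j$ weight $j$. Call a polynomial map $a\mapsto(P_k(a))_{k\ge1}$ *$K$-tame* if, for each $k$:

- $P_k-a_k$ involves only $a_1,\dots,a_{k-1}$ and has weighted degree at most $k$;
- the absolute values of the coefficients of $P_k$ sum to at most $K^k$.

A composition of a $K$-tame and a $K'$-tame map is $KK'$-tame.

Put $\|a\|_\tau=\sup_{k\ge1}\tau^k|a_k|$. If $P$ is $K$-tame, $\tau\le1$ and $\|a\|_\tau,\|a'\|_\tau\le1$, then
$$\|P(a)\|_{\tau/K}\le1,\qquad\|P(a)-P(a')\|_{\tau/(2K)}\le\|a-a'\|_\tau.\tag{8}$$
For the second inequality, change the at most $k$ factors of each monomial one at a time, and use $k\le2^k$.

**Lemma 2.** *There is an absolute $K\ge1$ such that, for $q\in[-1,1]$:*

*(a) the map $b\mapsto\mu^{(q)}[b]$ and its inverse are $K$-tame;*

*(b) $m=\mu^{(0)}[\eta]$, and $|m_k^{(q)}-\mu_k^{(q)}[\eta]|\le K^kM_k/N$;*

*(c) $m_k^{(q)}-m_k$ is a polynomial in $q,1/N,m_1,\dots,m_{k-1}$.*

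**Proof.** Put $h=1/N$. Partial fractions give the identity of [Z, Proposition 2]:
$$1-q\sum_{k\ge0}m_k^{(q)}v^{k+1}=\prod_i\Big(1-\frac{qhv}{1-x_iv}\Big)=e^{-q\Gamma},$$
where
$$\Gamma=\sum_{j\ge1,\,k\ge0}\frac{(qh)^{j-1}}j\binom{k+j-1}km_kv^{k+j}.$$
This defines a polynomial map $m^{(q)}=T_{q,h}(m)$ and proves (c). Expressions at $q=0$ are understood as limits.

Give $h$ weight $1$. The $k$th component of $T_{q,h}$ has weighted degree at most $k$, so it has at most $4^k$ monomials in $(h,m)$. For complex $|h|,|m_j|\le1$ and $|v|\le1/3$, we have $|\Gamma|\le\log2$, and hence $|(1-e^{-q\Gamma})/q|\le1$. By Cauchy's estimate, each of these monomials has coefficient at most $3^{k+1}$. Thus $T_{q,0}$ is $36$-tame, and
$$|T_{q,h}(m)_k-T_{q,0}(m)_k|\le36^khM_k.$$
The inverse of $T_{q,0}$ acts on generating series by $G\mapsto-q^{-1}\log(1-qG)$. It is tame by the same argument.

The free moment–cumulant maps are tame, because both $|NC(k)|$ and the Möbius function of $NC(k)$ are bounded by $4^k$ [NS]. The shift between $\eta$ and $\kappa$ is tame because $\kappa_k-\eta_k$ is a fixed bounded sequence.

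It remains to identify (1) with the composition of these maps. If $\eta=b$, then $z=\sum_{k\ge0}m_kw^{-k-1}$ has the formal inverse
$$w=\psi'(z)+\frac{e^z}{e^z-1}=u\Big(\Psi'(u)+\frac1{u-1}\Big),\qquad u=e^z.$$
Moreover $\sum_{k\ge0}T_{q,0}(m)_kw^{-k-1}=(1-u^{-q})/q$. Differentiate this identity, multiply by $w^{k+1}$, and take residues:
$$T_{q,0}(m)_k=\frac1{k+1}\operatorname*{Res}_{u=1}\,u^{k-q}\Big(\Psi'(u)+\frac1{u-1}\Big)^{k+1}.$$
The binomial theorem turns this into (1). ∎

This also recovers the relation between different $q$ in [Z], since $(1-q\sum_k\mu_k^{(q)}w^{-k-1})^{1/q}=1/u$.

### 3.3. Elementary symmetric coordinates

Define $t_1,\dots,t_n$ by $\prod_{i\le n}(1-z_iv)=1-\sum_{j\le n}t_jv^j$. For a nonempty word $J=(j_1,\dots,j_\ell)$ in $\{1,\dots,n\}$, write $\ell(J)=\ell$, $|J|=\sum j_i$ and $t_J=\prod t_{j_i}$. Taking logarithms gives
$$\frac1k\sum_iz_i^k=\sum_{|J|=k}\frac{t_J}{\ell(J)}.\tag{9}$$
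There are unique real coefficients, invariant under permuting the letters of $J$, such that
$$\log\chi_\lambda=\sum_JF_J\frac{t_J}{\ell(J)},\qquad\log S_N=\sum_Jf_J\frac{t_J}{\ell(J)}.$$
By (9) and Lemma 1(b), for large $N$,
$$F_J=N\eta_{|J|}+O(M_{|J|}).\tag{10}$$

Hypothesis $(T_n)$ says that $f_J/N\to b_{|J|}$. At the point $(z,\zeta z,\dots,\zeta^{n-1}z)$ we have $t_n=z^n$, and the other $t_j$ vanish. So $f_{n,\ell}=f_J$ for the word $J$ consisting of $\ell$ letters $n$. We write words without commas, as in $F_{nn}$.

**Lemma 3.** *For each integer $p\ge1$ and large $N$,*
$$\mathbb EM_1^{2p}\le C\big(1+N^{-2p}\,\mathbb EX_1^{2p}+N^{-p}\,\mathbb E(X_1-X_2)^{2p}\big).$$

**Proof.** Expanding $\chi_\lambda(z,0)$ and $\chi_\lambda(z,-z)$ gives $F_1=\mathbb E[X_1\mid\lambda]$ and $2F_2=\mathbb E[(X_1-X_2)^2\mid\lambda]$. By (10),
$$M_2\le1+m_2=\tfrac{13}{12}+\eta_2+(\eta_1+\tfrac12)^2\le C\Big(1+\frac{F_2}N+\frac{F_1^2}{N^2}+\frac{M_2}N\Big).$$
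For large $N$, absorb the last term into the left side. Then use $M_1^2\le M_2$ and conditional Jensen. ∎

## 4. Proof of Theorem A

**1 ⇒ 2.** The bounds on $f_{1,\ell}$ and $f_{2,\ell}$ give $\mathbb EX_1^{2p}=O(N^{2p})$ and $\mathbb E(X_1-X_2)^{2p}=O(N^p)$. By Lemma 3, $M_1$ is bounded in every $L^p$.

By (3), (4) and Young's inequality,
$$\eta_{2n}\ge\tfrac34M_{2n}-CM_1^{2n}.\tag{11}$$
Comparing the coefficients of $t_n$ and $t_n^2$ in $\mathbb E\chi_\lambda=S_N$ gives
$$f_{n,1}=\mathbb EF_n,\qquad f_{n,2}=\operatorname{Var}F_n+\mathbb EF_{nn}.$$
By (10) and (11), for large $N$,
$$\operatorname{Var}F_n+\tfrac N2\,\mathbb EM_{2n}\le f_{n,2}+CN.$$
Both terms on the left are nonnegative, so both are $o(N^2)$. Hence
$$\eta_n=F_n/N+O(M_{2n}^{1/2}/N)\longrightarrow b_n\quad\text{in }L^2.$$

This holds for every $n$, so (11) now bounds every $\mathbb EM_{2n}$. By (3), each $M_k$ is then bounded in every $L^p$. By (4) and interpolation, $\eta_k\to b_k$ in every $L^p$. Lemma 2(a,b) gives statement 2.

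**2 ⇒ 3** is immediate.

**3 ⇒ 1.** By Lemma 2(c) and induction, each $m_k$, and hence each $M_k$, is bounded in every $L^p$. Lemma 2(a,b) then gives $\eta_k\to b_k$ in every $L^p$. By (10), $F_J/N\to b_{|J|}$ in every $L^p$.

Put $t_n=s/N$ and set the other $t_j$ to zero. Then $\chi_\lambda\to e^{b_ns}$ coefficientwise in $L^1$, so $\log S_N\to b_ns$ coefficientwise. Thus $f_{n,1}/N\to b_n$, and $f_{n,\ell}=o(N^\ell)$ for $\ell\ge2$. ∎

## 5. Proof of Theorem B

Throughout, $N$ is large. For words of length at most $4$, the hypothesis gives $f_J/N\to b_{|J|}$. Put
$$Y_J=N^{-\ell(J)/2}(F_J-f_J).$$
Substituting $t=s/\sqrt N$ in $\mathbb E[\chi_\lambda/S_N]=1$ gives the exact identity
$$\mathbb E\exp\Big(\sum_{\ell(J)\le4}Y_J\frac{s_J}{\ell(J)}\Big)=1\quad\text{modulo terms of degree at least }5\text{ in }s.\tag{12}$$
All these expectations exist, since $|F_J|\le CN\|\lambda\|^{|J|}$.

### Step 1. An a priori bound

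The cumulants of $X_1$ of order at most $4n$ are $O(N)$. Hence $\mathbb EX_1=O(N)$ and $\mathbb E(X_1-\mathbb EX_1)^{4n}=O(N^{2n})$. Since $X_2$ has the same law as $X_1$, Lemma 3 gives $\mathbb EM_1^{4n}=O(1)$.

We claim that
$$\mathbb EY_j^4+\mathbb EM_{2j}^2=O(1)\qquad(1\le j\le n).\tag{13}$$
Fix $j$ and put $W=M_{2j}$. Let $y_\ell=Y_J$ for the word $J$ consisting of $\ell$ letters $j$. The coefficient of $s_j^4$ in (12) gives
$$\mathbb EQ=0,\qquad Q=y_1^4+6y_1^2y_2+3y_2^2+8y_1y_3+6y_4.$$
We bound $Q$ below by comparing $y_2,y_3,y_4$ with real power sums. The underlying positivity is that of the complete symmetric polynomial $h_4$; compare Hunter [Hu].

For $\ell=2,3,4$, put
$$\tilde y_\ell=\sum_i\big(x_i^j/\sqrt N\big)^\ell=N^{1-\ell/2}m_{j\ell},\qquad\epsilon_\ell=y_\ell-\tilde y_\ell.$$
Then $0\le\tilde y_2\le W\le1+\tilde y_2$. Also $\tilde y_3^2\le\tilde y_2\tilde y_4$, so $8|y_1\tilde y_3|\le4y_1^2\tilde y_2+4\tilde y_4$. It follows that
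$$Q\ge y_1^4+3\tilde y_2^2-6(y_1^2+W)|\epsilon_2|-8|y_1\epsilon_3|-6|\epsilon_4|.\tag{14}$$
By (4) and (10),
$$|\epsilon_\ell|\le CN^{1-\ell/2}\big(M_1M_{j\ell-1}+M_{j\ell}/N\big).$$
Fix $\delta>0$. Using (3), and noting that $j\ell-1\ge2j$ for $\ell\ge3$, we get for large $N$
$$|\epsilon_2|\le CM_1W^{1-1/(2j)}+CW/N\le\delta W+C_\delta M_1^{2j},$$
$$|\epsilon_\ell|\le CN^{-1/(2j)}W^{\ell/2}\le\delta W^{\ell/2}\qquad(\ell=3,4).$$
Insert these bounds and $3\tilde y_2^2\ge\frac32W^2-3$ into (14). For a sufficiently small fixed $\delta$, Young's inequality gives
$$Q\ge\tfrac12(y_1^4+W^2)-CM_1^{4j}.$$
Taking expectations proves (13).

### Step 2. Negligible words

Now let $W=M_{2n}$, which is bounded in $L^2$. By (10),
$$\sqrt N(\eta_j-f_j/N)=Y_j+O\big(\sqrt{W/N}\big),\qquad Y_{ij}=\eta_{i+j}-b_{i+j}+o(1)+O(W/N).\tag{15}$$
In particular, $\eta_k\to b_k$ in $L^2$ for $k\le n$.

For a word of length $\ell\in\{3,4\}$, (3) gives
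$$|Y_J|\le CN^{1-\ell/2}M_{|J|}\le CW^{\ell/2}.$$
If the word contains a letter smaller than $n$, then $M_{|J|}\le M_{n\ell-1}$, and the bound improves to $CN^{-1/(2n)}W^{\ell/2}$.

Thus every $Y_J$ is bounded in $L^{4/\ell(J)}$. Call $J$ *negligible* if $Y_J\to0$ in $L^{4/\ell(J)}$. We have two facts.

- Every word of length $3$ or $4$ containing a letter smaller than $n$ is negligible.
- By Hölder's inequality, a product of variables $Y_J$ with total length $4$ has expectation $o(1)$ if one of its words is negligible.

### Step 3. Proof of (a)

Let $1\le a<n$, and assume inductively that $\eta_k\to b_k$ in $L^2$ for all $k<n+a$.

Since $2a<n+a$, (15) shows that the word $aa$ is negligible. So are $aaa$ and $aaaa$. The coefficient of $s_a^4$ in (12) then gives $\mathbb EY_a^4\to0$, so the word $a$ is negligible.

Now consider the coefficient of $s_a^2s_n^2$ in (12). One term is $\frac12Y_{an}^2$. Every other term contains $Y_a$, or $Y_{aa}$, or some $Y_J$ with $\ell(J)\ge3$ and $a$ among its letters. Therefore $\mathbb EY_{an}^2\to0$. By (15), $\eta_{n+a}\to b_{n+a}$ in $L^2$.

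This proves $\eta_k\to b_k$ for all $k\le2n-1$. By Lemma 2, $\sup_q|m_k^{(q)}-\mu_k^{(q)}|\to0$ in probability for these $k$. This supremum is at most $CW^{k/(2n)}$, which is bounded in $L^{4n/k}$. Since $4n/k>2$, the convergence holds in $L^2$.

### Step 4. Proof of (b)

The coefficients of $s_n$ and $s_n^2$ in (12) give $\mathbb EY_n=0$ and $\mathbb EY_{nn}=-\mathbb EY_n^2$.

The polynomial $\mu_{2n}^{(q)}[\eta]-\eta_{2n}$ involves only $\eta_1,\dots,\eta_{2n-1}$ and is $O(W)$. It therefore converges in $L^1$ to $\mu_{2n}^{(q)}-b_{2n}$. By Lemma 2(b) and (15),
$$\mathbb Em_{2n}^{(q)}-\mu_{2n}^{(q)}=\mathbb E\eta_{2n}-b_{2n}+o(1)=-\mathbb EY_n^2+o(1).$$

Put $b_j'=f_j/N$ for $j\le n$. Since $m_n=\mu_n^{(0)}[\eta]$ and $M_n\le\sqrt W$, (15) gives
$$\sqrt N\big(m_n-\mu_n^{(0)}[b']\big)=Y_n+O\Big(\sqrt W\sum_{a<n}|Y_a|+\frac W{\sqrt N}\Big).$$
By Step 3 and Hölder's inequality, the error tends to $0$ in $L^2$. Hence $N\operatorname{Var}(m_n)=\mathbb EY_n^2+o(1)$, which proves (b).

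### Step 5. Proof of (c)

Put $u_i=e^{z_i}$, $w_i=u_i-1$ and $\beta_j=j/n$, and let
$$\sigma_j=\prod_{i\le N}(1+\beta_jw_i)-1\qquad(1\le j\le n).$$
For nonnegative integers $\nu_j$, the polynomial $\prod_j(1+\sigma_j)^{\nu_j}$ is Schur-positive in $u$ by the Pieri rule, and equals $1$ at $u=1^N$. It is therefore the Schur generating function of a probability measure.

Let $V$ be a bounded random vector in $[0,\infty)^n$. Given $V$, let the $\nu_j-N$ be independent Poisson variables with means $V_j$. The resulting mixture has generating function
$$S_N=\prod_j(1+\sigma_j)^N\cdot\mathbb Ee^{V\cdot\sigma}.\tag{16}$$
Since $0\le\lambda_i\le\sum_j\nu_j$, all exponential moments of $\|\lambda\|$ are finite.

Restrict to $n$ variables. Then $\sigma_j=\sum_{k=1}^n\beta_j^ke_k(w)$ is an invertible linear change of the elementary symmetric polynomials. Hence
$$w_1^{2n}+\dots+w_n^{2n}=P(\sigma)$$
for a real polynomial $P$. By (9), the part of $P$ of degree at most $2$ is the nonnegative quadratic form $n\,e_n(w)^2$.

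Fix $D\ge2$. We claim that, for large $N$, there is a random vector $Z$, with values in a finite subset of $\mathbb R^n$ independent of $N$, such that
$$\log\mathbb Ee^{Z\cdot\sigma}=NP(\sigma/\sqrt N)+D^{-1}\sum_j\sigma_j^2\quad\text{modulo degree}>D.\tag{17}$$

As $N\to\infty$, the moments prescribed by (17) converge to those of a nondegenerate Gaussian vector. That moment vector lies in the interior of the convex hull of $\{(y^\alpha)_{1\le|\alpha|\le D}:y\in\mathbb R^n\}$. Otherwise, a separating hyperplane would give a nonconstant nonnegative polynomial with nonpositive Gaussian expectation. It therefore lies in the interior of the convex hull of finitely many of these points, which proves the claim.

Let $D=D(N)\to\infty$ so slowly that $Z$ exists and $|Z_j|\le N^{1/4}$. Set $V_j=N^{3/4}+\sqrt NZ_j\in[0,2N^{3/4}]$. By (16) and (17), $(T_n)$ holds in all degrees, with
$$\psi(z)=\psi_0(z)+(e^z-1)^{2n},\qquad\psi_0(z)=\sum_j\log\big(1+\beta_j(e^z-1)\big).$$

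With probability tending to $1$, all the $\nu_j$ lie in $[N,N+3N^{3/4}]$. For any deterministic sequence of exponents in this range, the conditional generating functions satisfy $(T_{n'})$ for every $n'$, with limit $\psi_0$. Apply Theorem A, choosing for each $N$ the exponents with the largest conditional probability of a given deviation. It follows that all the $m_k^{(q)}$ converge in probability to the values (1) for $\psi_0$.

Passing from $\psi_0$ to $\psi$ leaves $b_1,\dots,b_{2n-1}$ unchanged and increases $b_{2n}$ by $2n$. By Lemma 2(a), it increases $\mu_{2n}^{(q)}$ by $2n$. ∎

## 6. Proof of Theorem C

The idea is that $\chi_\lambda(z,\bar z)$ is positive and comparable to $e^{2N\operatorname{Re}H_\lambda(z)}$. An upper bound on its mean therefore bounds $\operatorname{Re}(H_\lambda-\psi)$ from above. Since $H_\lambda-\psi$ vanishes at $0$, this controls all its coefficients. We first control large signatures.

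**Lemma 4.** *For $N\ge3$ and $0<r\le1$,*
$$e^{rN\|\lambda\|/2}\le e^{11N}\big(\chi_\lambda(r,r)+\chi_\lambda(-r,-r)\big).$$

**Proof.** Let $\xi=\max|x_i|\ge\|\lambda\|-2$. The identity $2x_i=(x_i+x_j)+(x_i+x_k)-(x_j+x_k)$ shows that some sum of two distinct entries has modulus at least $2\xi/3$. Since $B_x$ is symmetric in $x$, we may label these entries $x_1,x_2$.

A given coordinate of a uniform unit vector in $\mathbb C^d$ has squared modulus at least $1-\epsilon$ with probability $\epsilon^{d-1}$. Apply this to the first row of a Haar unitary $U$, and then to the second row within the orthogonal complement of the first. With probability at least $\epsilon^{2N}$,
$$|U_{11}|^2\ge1-\epsilon,\qquad|U_{22}|^2\ge(1-\epsilon)^2.$$
On this event, $\sum_i(|U_{1i}|^2+|U_{2i}|^2)x_i$ is within $6\epsilon\xi$ of $x_1+x_2$. With $\epsilon=1/36$, (5) gives
$$B_x(r,r)+B_x(-r,-r)\ge36^{-2N}e^{rN\xi/2}.$$

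Finally, $\chi_\lambda=B_x/B_{x^0}$, where $x^0\in[0,1]^N$ corresponds to $\lambda=0$, and $B_{x^0}(\pm r,\pm r)\le e^{2N}$. The lemma follows because $3+2\log36<11$. ∎

### Localization

Part (a) is trivial if $\mathcal E_N(r)>e^N$, since $d_{cr}^{(q)}\le1$. Otherwise $S_N(r,r)$ and $S_N(-r,-r)$ are at most $e^{3N}$, and Lemma 4 gives
$$\mathbb Ee^{rN\|\lambda\|/2}\le e^{15N}.\tag{18}$$
By Jensen's inequality, this proves the second assertion of (a) for any $c\le1/30$. The hypothesis of (b) also implies (18), so we assume (18) from now on.

Put
$$\Lambda=100/r,\qquad\Omega=\{\|\lambda\|\le\Lambda\},\qquad\rho=c_2/\Lambda\le r/8,\qquad g=H_\lambda-\psi.$$
For $|z|\le\rho$ we have $|\chi_\lambda(z,\bar z)|\le e^{rN\|\lambda\|/4}$. By (18),
$$\mathbb E\big[e^{rN\|\lambda\|/4};\Omega^c\big]\le e^{15N-25N}=e^{-10N}.\tag{19}$$
On $\Omega$, the number $\chi_\lambda(z,\bar z)e^{-2N\operatorname{Re}H_\lambda(z)}$ is real, so Lemma 1(a) places it in $[\frac12,\frac32]$. Since $|\psi|\le1$, we conclude that for $|z|\le\rho$,
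$$\tfrac12\mathbb E\big[e^{2N\operatorname{Re}g(z)};\Omega\big]-1\le S_N(z,\bar z)e^{-2N\operatorname{Re}\psi(z)}\le\tfrac32\mathbb E\big[e^{2N\operatorname{Re}g(z)};\Omega\big]+1.\tag{20}$$

Set $\tau=\min(\rho/4,1/(K\Lambda))$ and $c=\tau/(6K^2r)$. Then $c$ is an absolute constant smaller than $1/30$. Cauchy's estimate gives $|b_k|\le kr^{-k}$, so $\|b\|_\tau\le1$. On $\Omega$, Lemma 2 gives
$$\|\eta\|_\tau\le1,\qquad\|m^{(q)}-\mu^{(q)}[\eta]\|_\tau\le1/N.\tag{21}$$

### Proof of (a)

Work on $\Omega$. Since $g(0)=0$, the Borel–Carathéodory coefficient inequality gives
$$\frac{|\eta_k-b_k|}k\Big(\frac\rho2\Big)^k\le2\max_{|z|=\rho/2}\operatorname{Re}g(z).$$
The function $e^{2N\operatorname{Re}g}$ is subharmonic, and the Poisson kernel of a disc is at most $3$ at half its radius. Using $k\le2^k$, we obtain
$$e^{N\|\eta-b\|_\tau}\le\max_{|z|=\rho/2}e^{2N\operatorname{Re}g(z)}\le3\int_0^{2\pi}e^{2N\operatorname{Re}g(\rho e^{\mathrm i\theta})}\frac{d\theta}{2\pi}.$$
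Take expectations and use (20):
$$\mathbb E\big[e^{N\|\eta-b\|_\tau};\Omega\big]\le6(\mathcal E_N(r)+1)\le12\,\mathcal E_N(r).$$

By (8) and (21), $\sup_qd_{cr}^{(q)}\le\|\eta-b\|_\tau+1/N$ on $\Omega$. By (19), the complement of $\Omega$ contributes at most $e^N\mathbb P(\Omega^c)\le1$. Since $12e+1<40$, part (a) follows.

### Proof of (b)

Put $\tau'=\tau/(2K^2)=3cr$, and work on $\Omega$. By (8), both $\mu^{(q)}[\eta]$ and $\mu^{(q)}[b]$ have $\|\cdot\|_{\tau/K}$ at most $1$. Apply (8) to the inverse of $\mu^{(q)}[\cdot]$, and then use (21):
$$\|\eta-b\|_{\tau'}\le\|\mu^{(q)}[\eta]-\mu^{(q)}[b]\|_{\tau/K}\le\|m^{(q)}-\mu^{(q)}\|_r+1/N.$$
Also $\|\eta-b\|_{\tau'}\le1$, because $\tau'\le\tau/2$. Hence, for $|z|\le cr$,
$$2|g(z)|\le2\sum_{k\ge1}3^{-k}\|\eta-b\|_{\tau'}\le d_r^{(q)}+1/N.$$
The upper bound in (20) now proves (b), since $\frac32e+1<6$. ∎

**Proof of Corollary D.** Both conditions are preserved when $r$ decreases, so we may assume $r\le1$ and $|\psi|\le1$ on the disc. The equivalence then follows from Theorem C.

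Markov's inequality gives the deviation bound with $\gamma=cr$. The Borel–Cantelli lemma gives almost sure convergence of all moments. By Lemma 2, $|\mu_k^{(q)}|\le(2K/r)^k$. The method of moments therefore gives weak convergence to a compactly supported probability measure. ∎

## 7. Sharpness and an application

Write $u_i=e^{z_i}$. Let $\varrho_N$ be the Plancherel-type measure with Schur generating function $\exp(N\sum_i(u_i-1))$. It satisfies every $(T_n)$ with $\psi(z)=e^z-1$, so $m_2-m_1^2\to13/12$ in probability under $\varrho_N$. For constant signatures $(\xi,\dots,\xi)$, we have instead $m_2-m_1^2\to1/12$.

**One variable does not suffice.** Mix $\varrho_N$, with equal weights, with the law of $(\xi,\dots,\xi)$, where $\xi$ is Poisson with mean $N$. Then $S_N(z)=e^{N(e^z-1)}$ exactly, for every complex $z$. The law of large numbers nevertheless fails.

**Real arguments do not suffice.** Use $\xi=N$ in the same mixture. Since $z\le e^z-1$ for real $z$, we have $N^{-1}\log S_N\to\sum_j(e^{z_j}-1)$ uniformly on $\mathbb R^n$, for every $n$. Again the law of large numbers fails.

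**The speed $N$ is optimal.** Let $\lambda=(N,\dots,N)$ with probability $e^{-N}$, and $\lambda=0$ otherwise. Then $\mathcal E_N(1/2)\le2$ with $\psi=0$. The moment $m_1$ has a deviation of order one with probability $e^{-N}$.

**The new hypotheses are strictly weaker.** Let $\lambda=(\xi,\dots,\xi)$, where $\xi=\pm\lfloor N^{3/4}\rfloor$ with equal probabilities. Both (2) and condition 1 of Theorem A hold with $\psi=0$. The coefficient of $z_1z_2$ in $\log S_N$ is of order $N^{3/2}$, so $(T_2)$ and the hypothesis of [BPZ] both fail.

**Tensor products at finite $N$.** Let $N\ge3$, and let $\lambda',\lambda''$ be signatures with $\|\lambda'\|,\|\lambda''\|\le\Lambda$. Choose a component $\lambda$ of their tensor product with probability proportional to multiplicity times dimension. Then $S_N=\chi_{\lambda'}\chi_{\lambda''}$.

Take $\psi=H_{\lambda'}+H_{\lambda''}$ and $r=\min(c_2,1/(3K))/\Lambda$. Lemmas 1 and 2 give $|\psi|\le1$ on the disc and $\mathcal E_N(r)\le9/4$. By Theorem C there is an absolute $C$ such that, for $0\le t\le N$, with probability at least $1-90e^{-t}$,
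$$\big|m_k^{(q)}(\lambda)-\mu_k^{(q)}[\eta(\lambda')+\eta(\lambda'')]\big|\le\frac{(C\Lambda)^k\,t}N\qquad\text{for all }k\ge1,\ |q|\le1.$$
This is a non-asymptotic form of the law of large numbers for tensor products in [Z, Corollary 1].

## References

- [BG1] A. Bufetov, V. Gorin, *Representations of classical Lie groups and quantized free convolution*, arXiv:1311.5780.
- [BG2] A. Bufetov, V. Gorin, *Fluctuations of particle systems determined by Schur generating functions*, arXiv:1604.01110.
- [BG3] A. Bufetov, V. Gorin, *Fourier transform on high-dimensional unitary groups with applications to random tilings*, arXiv:1712.09925.
- [BPZ] A. Bufetov, L. Petrov, P. Zografos, *Domino tilings of the Aztec diamond in random environment and Schur generating functions*, arXiv:2507.08560.
- [C] B. Collins, *Moments and cumulants of polynomial random variables on unitary groups, the Itzykson–Zuber integral, and free probability*, Int. Math. Res. Not. (2003).
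- [CD] C. Cuenca, M. Dołęga, *Discrete $N$-particle systems at high temperature through Jack generating functions*, arXiv:2502.13098.
- [CX] C. Cuenca, J. Xu, *Law of large numbers for continuous $N$-particle ensembles at fixed temperature*, preprint.
- [GM] A. Guionnet, M. Maïda, *An asymptotic log-Fourier interpretation of the $R$-transform*, arXiv:math/0406121.
- [GP] V. Gorin, G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. 43 (2015).
- [H] J. Huang, *Law of large numbers and central limit theorems by Jack generating functions*, arXiv:1807.09928.
- [HC] Harish-Chandra, *Differential operators on a semisimple Lie algebra*, Amer. J. Math. 79 (1957).
- [Hu] D. B. Hunter, *The positive-definiteness of the complete symmetric functions of even order*, Math. Proc. Cambridge Philos. Soc. 82 (1977).
- [NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
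- [Y] A. Yao, *Approximating the coefficients of the Bessel functions*, preprint.
- [Z] P. Zografos, *$q$-deformed Perelomov–Popov measures and quantized free probability*, arXiv:2501.03213.
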